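\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}

\begin{document}

\title[Entropy dissipation for packings and colourings]
{Entropy dissipation estimates for graph packings and colourings with prescribed class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random transpositions restricted to the packings of two graphs on $n$ vertices. When the product of the degrees is a small fraction of $n$, we prove an entropy dissipation estimate which is uniform in the two graphs. In particular, exchanging the colours of random pairs of vertices samples an equitable $q$--colouring in $O(n\log n)$ steps whenever $q\geq C\De$, however fast $q$ and the maximum degree $\De$ grow with $n$. Polynomial time sampling and approximate counting hold for arbitrary class sizes smaller than $n/(8\De+8)$.
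\end{abstract}

\maketitle

\section{Introduction, Models and Results}

The proper $q$--colourings of a graph with $n$ vertices and maximum degree $\De$ can be sampled in polynomial time if $q>2\De$ \cite{J}, and also for somewhat smaller $q$, see e.g.\ \cite{CV}. Much less is known when the size of each colour class is prescribed. Equitable colourings, whose class sizes differ by at most one, exist for all $q>\De$ \cite{HS} and can be found efficiently \cite{KKMS}. Kuchukova, Perkins and Povill \cite{KPP} recently showed how to sample them for $q>2\De$, allowing also small deviations from equal sizes. They use a local limit theorem for the class sizes of an unconstrained colouring. Hitting a given vector of sizes takes of order $n^{(q-1)/2}$ trials, so this approach is polynomial only for fixed $q$.

As far as we know, two basic questions have remained open for every fixed value of the ratio $q/\De$. Can one sample in time polynomial in both $n$ and $q$? Does the natural conservative dynamics, which exchanges the colours of two vertices, mix rapidly? The known results on conservative dynamics for independent sets \cite{JMPV} and for the Ising model \cite{KPPY} concern a single conserved quantity, whereas here there may be of order $n$ of them. We answer both questions, with the optimal mixing time, when $q/\De$ exceeds a universal constant. The proof works in the wider setting of graph packings, where it gives a sampling counterpart of the Sauer--Spencer theorem \cite{SS}.

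\smallskip

A \emph{system} of size $n$ consists of a graph $G$ on a set $V$, a graph $H$ on a set $W$, with $|V|=|W|=n$, and a set $B\subset V\times W$. The elements of $V\times W$ are called \emph{cells} and those of $B$ are \emph{forbidden}. A \emph{line} is a row $\{x\}\times W$ or a column $V\times\{a\}$. Two cells $(x,a)$ and $(y,b)$ \emph{conflict} if $xy$ is an edge of $G$ and $ab$ is an edge of $H$. We identify a bijection $\si:V\to W$ with its $n$ cells $(x,\si_x)$. The state space $\Om$ consists of the bijections with no forbidden cell and no conflicting pair, and $\nu$ is the uniform measure on $\Om$. For $B=\emptyset$ these bijections are the packings of $G$ and $H$. The strength of the constraints is measured by
\[
d=(\De_G+1)(\De_H+1)+\De_B\,,
\]
where $\De_G,\De_H$ are the maximum degrees and $\De_B$ is the largest number of forbidden cells in a line.

Let $\si^{xy}$ be obtained from $\si$ by exchanging $\si_x$ and $\si_y$. Set $c_{xy}(\si)=1$ if $\si^{xy}\in\Om$, in which case the swap is called \emph{legal}, and $c_{xy}(\si)=0$ otherwise. In particular $c_{xx}=1$. With $\nabla_{xy}f(\si)=f(\si^{xy})-f(\si)$, the generator and its Dirichlet form are
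\[
\cL f=\frac1n\sum_{x,y}c_{xy}\nabla_{xy}f\,,\qquad
\cE(f,g)=\frac1{2n}\sum_{x,y}\nu\big[c_{xy}\nabla_{xy}f\,\nabla_{xy}g\big]\,.
\]
Thus uniformly random swaps are proposed at total rate $n$ and the legal ones are performed. The process is reversible with respect to $\nu$.

\smallskip

Write $\ent_\nu(f)=\nu[f\log f]-\nu[f]\log\nu[f]$. The entropy dissipation constant, or modified logarithmic Sobolev constant, is the smallest $\gamma$ such that
\[
\ent_\nu(f)\leq\gamma\,\cE(f,\log f)\qquad\text{for all } f>0\,.
\]
It gives $\ent_\nu(e^{t\cL}f)\leq e^{-t/\gamma}\ent_\nu(f)$. Our main result is the following.

\begin{Th}\label{main}
There is a universal $\epsilon>0$ such that every system with $d\leq\epsilon n$ satisfies $\gamma\leq200$.
\end{Th}

The spectral gap can be bounded in an explicit range.

\begin{Th}\label{gap}
If $8d<n$, then $\Om$ is not empty, the process is irreducible, and for all $g$
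\[
2\Big(1-\frac{8d}{n}\Big)\var_\nu(g)\leq\cE(g,g)\,.
\]
\end{Th}

\begin{Cor}\label{cor}
Let $\zeta\in(0,1/2)$.

{\rm (i)} If $8d<n$, one can sample from $\nu$ within total variation distance $\zeta$ in time polynomial in $n$ and $\log(1/\zeta)$, and there is a fully polynomial randomized approximation scheme for $|\Om|$.

{\rm (ii)} If $d\leq\epsilon n$, the process started anywhere is within distance $\zeta$ of $\nu$ at time $C\log(n/\zeta)$, with $C$ universal. At time $\frac14\log n$ the distance is $1-o(1)$. Thus mixing takes order $n\log n$ proposed swaps.
\end{Cor}

Some comments on these statements and on the proofs follow.

\smallskip\noindent
1. To obtain colourings of $G$ with class sizes $n_1,\dots,n_q$, take $B=\emptyset$ and let $H$ be a disjoint union of cliques of these sizes. Each such colouring corresponds to exactly $\prod_j n_j!$ packings. The process projects onto the dynamics which exchanges the colours of two random vertices whenever the result is proper, and
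\[
d=(\De+1)\max_j n_j\,.
\]
Hence part (i) and the upper bound in part (ii) of the corollary apply to colourings, with no assumption that the sizes are close to each other. For equitable colourings with $q\leq n$, the condition $q\geq2(\De+1)/\epsilon$ gives mixing in $O(n\log n)$ steps.

The hypotheses are optimal up to a constant factor: if $G$ is a union of cliques of size $\De+1$, there is no colouring at all when $d>n$. We do not obtain the best constants. In particular, for fixed $q$ between $2\De$ and $8(\De+1)$, the algorithm of \cite{KPP} covers cases that our results do not.

\smallskip\noindent
2. Without constraints the process is the random transposition walk. Its mixing time was found in \cite{DS}, and its entropy dissipation constant was bounded in \cite{GQ,Goel,BT}. With forbidden cells only, it is the switch chain of \cite{DGH}, for which polynomial mixing in dense graphs is proved in \cite{KL}. Even in this case, Corollary \ref{cor} gives the optimal order when $\De_B$ is a small fraction of $n$. A different algorithm for constrained permutations, under a strengthened local lemma condition, is given in \cite{HQS}.

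\smallskip\noindent
3. The proof of Theorem \ref{main} follows the scheme by which Caputo and Posta \cite{CP} adapted the martingale method of Lu and Yau \cite{LY} to entropy dissipation for the zero--range process. One reveals a vertex at a time and bounds the entropy of each one--vertex marginal by the Dirichlet form plus a covariance. The covariance is then controlled by a Laplace transform estimate, at the cost of a small multiple of the full entropy. Section 2 contains the one--vertex estimate and Section 3 the rest of the argument.

Two additional difficulties arise here. First, the hypothesis $d\leq\epsilon n$ is not preserved by conditioning. We use that it is nearly preserved, for every $\si$, when the revealed vertices are chosen at random. Second, no product measure is available for comparison. We bound the Laplace transform through the variances of tilted measures, in the spirit of \cite{CE}. These are estimated by squaring the generator, as in \cite{BCDP}, and reducing to three particles, as in \cite{C}. See \cite{FQW,CL} for recent uses of these two devices.

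\smallskip\noindent
4. The proof of Theorem \ref{gap} also applies to $k\times n$ Latin rectangles with $k<n/8$, as explained at the end of Section 3. This should be compared with the exact sampler of \cite{MW}, which requires $k=o(n^{1/3})$.

\section{One--vertex estimates}

In this section we bound the entropy of the marginal at one vertex. Write $\nu_x(a)=\nu(\si_x=a)$. We shall see that, when $d\leq n/16$, this is positive for every cell which is not forbidden. Given $f>0$ with $\nu[f]=1$, define on such cells
\[
f_x(a)=\nu[f\,|\,\si_x=a]\,,\qquad w_x(a)=\min\{f_x(a)-1,\,1\}\,,
\]
and put $w_x(a)=0$ on forbidden cells. We also regard $f_x$ and $w_x$ as functions of $\si$, through $\si_x$. Set
\[
S_x=\nu\big[(f_x-1)w_x\big]\,,\qquad
D_x=\frac1n\sum_y\nu\big[c_{xy}\nabla_{xy}f\,\nabla_{xy}\log f\big]\,,
\]
so that $\sum_xD_x=2\cE(f,\log f)$.

\begin{Pro}\label{onev}
If $d\leq n/16$, then $\ent_\nu(f_x)\leq15\,S_x+6\,D_x$ for every $x$.
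\end{Pro}

We begin with some combinatorial facts.

\subsection{Blocked cells}
A cell is \emph{blocked} by a bijection $\tau$ if it is forbidden or conflicts with a cell of $\tau$. Every cell conflicts with at most $\De_G\De_H\leq d$ cells, none of them in its own row or column. Every line contains at most
\[
d_0:=\De_G\De_H+\De_B=d-\De_G-\De_H-1
\]
cells blocked by a given $\tau$.

Let $\si\in\Om$. The cells $(x,\si_y)$ and $(y,\si_x)$ do not conflict with each other, because $(x,\si_x)$ and $(y,\si_y)$ do not. Therefore
\begin{equation}\label{legal}
c_{xy}(\si)=1\iff\text{neither $(x,\si_y)$ nor $(y,\si_x)$ is blocked by $\si$}\,.
\end{equation}
In particular, for every $x$,
\begin{equation}\label{few}
\sum_y\big(1-c_{xy}(\si)\big)\leq2d\,.
\end{equation}

\begin{Le}\label{conn}
If $6d<n$, then $\Om$ is not empty and is connected by legal swaps.
\end{Le}

\begin{proof}
Order the vertices. Let $\Om_j$ be the state space obtained by keeping only the edges of $G$ among the first $j$ vertices and the forbidden cells in their rows. Then $\Om_0$ contains all bijections and $\Om_n=\Om$. Assume the claim for $\Om_{j-1}$ and let $u$ be the $j$--th vertex. Blocking and legality now refer to the $j$--th system.

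For $\tau\in\Om_{j-1}$ let $R(\tau)=\{r:\tau^{ur}\in\Om_j\}$. If $r\notin R(\tau)$, then $r=u$, or $r$ is adjacent to $u$ in $G$, or one of $(u,\tau_r)$, $(r,\tau_u)$ is blocked by $\tau$. Hence
\begin{equation}\label{R}
|R(\tau)|\geq n-2d\,,
\end{equation}
and $\Om_j$ is not empty.

Suppose that $r,r'\in R(\tau)$ and that the swap of $u,r'$ is legal at $\tau^{ur}$. Then $\tau^{ur}$ and $\tau^{ur'}$ are connected in $\Om_j$. Indeed, if $u,r,r'$ are distinct, then $(\tau^{ur})^{ur'}$ and $\tau^{ur'}$ differ by the swap of $r,r'$. Otherwise $\tau^{ur}$ and $\tau^{ur'}$ are equal or differ by one swap. By \eqref{few} and \eqref{R}, for any two elements of $R(\tau)$ there are at least $n-6d$ choices of $r'$ which work for both. So all the $\tau^{ur}$, $r\in R(\tau)$, lie in one component $[\tau]$ of $\Om_j$. This component contains $\tau$ if $\tau\in\Om_j$.

Finally, let $\tau,\tau'\in\Om_{j-1}$ differ by a swap, and choose $r\in R(\tau)\cap R(\tau')$. Then $\tau^{ur}$ and $(\tau')^{ur}$ also differ by a swap, so $[\tau]=[\tau']$. Since $\Om_{j-1}$ is connected, so is $\Om_j$.
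\end{proof}

\subsection{The marginals}
For $U:\Om\to\mathbb R$, let $\nu_U$ be the probability on $\Om$ proportional to $e^U$.

\begin{Le}\label{marg}
Assume $d\leq n/16$. If $|\nabla_{xy}U|\leq1/4$ for all legal swaps, then $\nu_U(\si_x=a)\leq2/n$ for all cells. Moreover $\nu_x(a)\geq1/(2n)$ whenever $(x,a)$ is not forbidden.
\end{Le}

\begin{proof}
A bijection $\tau$ can be written in at most one way as $\si^{xy}$ with $\si_x=a$, since $y$ must be $\tau^{-1}(a)$. By \eqref{few}, this gives $(n-2d)e^{-1/4}\nu_U(\si_x=a)\leq1$, and the upper bound follows.

For the lower bound let $y=\si^{-1}(a)$. By the upper bound, $(x,a)$ is blocked by $\si$ with probability at most $2d/n$. Let $E$ be the event that $(y,\si_x)$ is blocked. Each $\si\in E$ has at least $n-2d-1$ legal swaps $\tau=\si^{xz}$ with $z\neq y$. Conversely, $\tau$ determines $y$, and $z$ must be such that $(y,\tau_z)$ is blocked by $\tau^{xz}$. Then $(y,\tau_z)$ is blocked by $\tau$, or it conflicts with $(z,\tau_x)$. This leaves at most $d_0+\De_G\leq d$ values of $z$. Hence $\nu(E)\leq d/(n-2d-1)\leq2d/n$.

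By \eqref{legal}, the swap of $x$ and $y$ is therefore legal with probability at least $3/4$. It leads to the event $\{\si_x=a\}$, and each outcome has at most $n$ preimages.
\end{proof}

\subsection{Proof of Proposition \ref{onev}}
We use the notation
\[
\varphi(s,t)=(s-t)\log(s/t)\,,\qquad\psi(s)=s\log s-s+1\,.
\]
Then $\ent_\nu(f_x)=\sum_a\nu_x(a)\psi(f_x(a))$. For $s\leq16$,
\[
\psi(s)\leq(s-1)^2\leq15\,(s-1)\min\{s-1,1\}\,,
\]
so the values of $a$ with $f_x(a)\leq16$ contribute at most $15S_x$. For the others, define
\[
\alpha(a)=\frac1n\sum_y\nu\big[c_{xy}f(\si)\mathbf 1_{\{\si_x=a\}}\big]\,,\qquad
\beta(a)=\frac1n\sum_y\nu\big[c_{xy}f(\si^{xy})\mathbf 1_{\{\si_x=a\}}\big]\,.
\]
Since $\varphi$ is convex and homogeneous of degree one, $\sum_a\varphi(\alpha(a),\beta(a))\leq D_x$. By \eqref{few}, $\alpha(a)\geq\frac12\nu_x(a)f_x(a)$. The change of variables $\si\to\si^{xy}$ and Lemma \ref{marg} give
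\[
\beta(a)=\frac1n\,\nu\Big[f\sum_yc_{xy}\mathbf 1_{\{\si_y=a\}}\Big]\leq\frac1n\leq2\nu_x(a)\,.
\]
If $s=f_x(a)>16$, then $\alpha(a)/\beta(a)\geq s/4\geq\max\{4,\sqrt s\}$. Thus
\[
\varphi(\alpha(a),\beta(a))\geq\tfrac3{16}\,\nu_x(a)\,s\log s\geq\tfrac16\,\nu_x(a)\psi(s)\,,
\]
and these values of $a$ contribute at most $6D_x$. \qed

\section{Proof of Theorem \ref{main}}

The recursion rests on the following estimate, which is proved in subsections 3.1--3.4.

\begin{Pro}\label{key}
There is a universal $\delta\in(0,1/16]$ such that, for every system with $d\leq\delta n$ and every $f>0$,
\[
\sum_x\ent_\nu\big(\nu[f\,|\,\si_x]\big)\leq\frac18\ent_\nu(f)+132\,\cE(f,\log f)\,.
\]
\end{Pro}

We shall apply it to conditional measures. Let $\si\in\Om$ and $A\subset V$. Given the values of $\si$ outside $A$, the measure $\nu$ becomes the uniform measure of a \emph{subsystem} of size $|A|$. Its graphs are those induced on $A$ and on $\si(A)$. Its forbidden cells are the cells of $A\times\si(A)$ which belong to $B$ or conflict with some $(z,\si_z)$, $z\notin A$. A swap inside $A$ is legal in the subsystem if and only if it is legal in the original system. We call the subsystem \emph{good} if its parameter $d$ is at most $\delta|A|$, and \emph{bad} otherwise.

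\begin{Le}\label{sub}
Let $d\leq\delta n/5$, with $n$ larger than a universal constant. Fix $\si\in\Om$ and $m\geq n^{1/4}$, and let $A$ be a uniformly random subset of $V$ of size $m$. Then the subsystem is bad with probability at most $4n^{-3}$.
\end{Le}

\begin{proof}
Put $\ell=4\log n$. For a fixed $I\subset V$, comparison with sampling with replacement \cite[Theorem 4]{Hoe} gives $\bbE\,e^{|I\cap A|}\leq e^{(e-1)|I|m/n}$. Hence $|I\cap A|\leq2|I|m/n+\ell$ except with probability $n^{-4}$. We apply this to $4n$ sets:
\begin{itemize}
\item the neighbourhoods in $G$, and the preimages under $\si$ of the neighbourhoods in $H$;
\item the sets $\{y:(x,\si_y)\text{ is blocked by }\si\}$, $x\in V$;
\item the sets $\{y:(y,a)\text{ is blocked by }\si\}$, $a\in W$.
\end{itemize}
Suppose that all these bounds hold. Then the subsystem has at most $2dm/n+\ell$ forbidden cells in each line. Assume $\De_H\leq\De_G$, the other case being symmetric, so that $\De_H\leq\sqrt n$. The degrees $\De_G',\De_H'$ of the subsystem satisfy
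\[
(\De'_G+1)(\De'_H+1)\leq\frac{2\De_Gm}{n}(\De_H+1)+(\ell+1)\Big(\frac{2m}{\sqrt n}+\ell+1\Big)\,.
\]
Its parameter is thus at most $4dm/n+o(m)$, uniformly in $m\geq n^{1/4}$. This is at most $\delta m$ for large $n$.
\end{proof}

We can now prove the theorem. Take $\epsilon\leq\delta/5$. Since $d\geq1$, the hypothesis forces $n\geq1/\epsilon$, so by decreasing $\epsilon$ we may assume that $n$ is as large as we wish. Let $f>0$ with $\nu[f]=1$, and abbreviate $\cE=\cE(f,\log f)$.

Let $V=A_n\supset A_{n-1}\supset\cdots$ be obtained by removing one uniformly random vertex at a time, independently of $\si\sim\nu$. Let $\cF_m$ be generated by $A_n,\dots,A_m$ and the values of $\si$ outside $A_m$. Write $\ent_m$ for the entropy of $f$ under the conditional law of $\si$ given $\cF_m$, and $\cE_m$ for the Dirichlet form of the pair $(f,\log f)$ in the corresponding subsystem. Set $h_m=\bbE[\ent_m]$, so that $h_n=\ent_\nu(f)$.

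Two distinct vertices both belong to $A_m$ with probability $m(m-1)/(n(n-1))$. Therefore
\begin{equation}\label{meanE}
\bbE[\cE_m]=\frac{m-1}{n-1}\,\cE\leq\frac mn\,\cE\,.
\end{equation}
Moreover $\ent_m\leq\bbE[\psi(f)\,|\,\cF_m]$ and $\psi\geq0$. Since Lemma \ref{sub} holds for every $\si$, for $m\geq n^{1/4}$ we have
\begin{equation}\label{bad}
\bbE\big[\mathbf 1_{\rm bad}\ent_m\big]\leq\bbE\big[\mathbf 1_{\rm bad}\,\psi(f(\si))\big]\leq4n^{-3}h_n\,.
\end{equation}

The chain rule for entropy reads
\[
\ent_m-\bbE[\ent_{m-1}\,|\,\cF_m]=\frac1m\sum_{x\in A_m}\ent\big(\bbE[f\,|\,\cF_m,\si_x]\,\big|\,\cF_m\big)\,.
\]
If the subsystem is good, we bound the right hand side by Proposition \ref{key}. If it is bad, we bound it by $\ent_m$. From \eqref{meanE} and \eqref{bad} we obtain
\[
\Big(1-\frac1{8m}\Big)h_m\leq h_{m-1}+\frac{132}n\,\cE+4n^{-3}h_n\,.
\]
Now $1-\frac1{8m}\geq(\frac{m-1}m)^{1/8}$ and $\sum_{j=1}^n(n/j)^{1/8}\leq8n/7$. Iterating down to $m_0=\lceil n^{1/4}\rceil$ gives
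\begin{equation}\label{iter}
h_n\leq n^{1/8}h_{m_0}+151\,\cE+5n^{-2}h_n\,.
\end{equation}

A rough bound on $h_{m_0}$ suffices. For the uniform measure on a set of $N$ points one has $\ent(g^2)\leq C(1+\log N)\var(g)$, see \cite[Theorem A.1]{DSC}. A good subsystem of size $m_0$ has at most $m_0!$ states, and its spectral gap is at least $1$ by Theorem \ref{gap}. Taking $g=\sqrt f$ and using $4(\sqrt s-\sqrt t)^2\leq\varphi(s,t)$, we find $\ent_{m_0}\leq Cm_0(\log m_0)\,\cE_{m_0}$ for good subsystems. By \eqref{meanE} and \eqref{bad},
\[
h_{m_0}\leq Cn^{-1/2}(\log n)\,\cE+4n^{-3}h_n\,.
\]
Inserting this in \eqref{iter} yields $(1-o(1))h_n\leq(151+o(1))\cE$. This proves Theorem \ref{main}, given Proposition \ref{key} and Theorem \ref{gap}.

\subsection{From the one--vertex estimate to a covariance}
We turn to Proposition \ref{key}. By homogeneity we may assume $\nu[f]=1$. We use the notation of Section 2 and write $\nu[f,g]$ for a covariance. The function $w$ satisfies $|w|\leq1$, $w_x^2\leq(f_x-1)w_x$ and $f_xw_x^2\leq2(f_x-1)w_x$. With Lemma \ref{marg} this gives
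\begin{equation}\label{wbounds}
\frac1n\sum_aw_x(a)^2\leq2S_x\,,\qquad\nu[fw_x^2]\leq2S_x\,.
\end{equation}

Consider the self--adjoint Markov operator $K_xg=g+\frac1n\sum_yc_{xy}\nabla_{xy}g$. Since $S_x=\nu[f,w_x]$, we have
\begin{equation}\label{split}
S_x=\frac1{2n}\sum_y\nu\big[c_{xy}\nabla_{xy}f\,\nabla_{xy}w_x\big]+\nu[f,K_xw_x]\,.
\end{equation}
To bound the first term we use $(s-t)^2\leq\frac12(s+t)\varphi(s,t)$, the Schwarz inequality and the symmetry $\si\to\si^{xy}$. By \eqref{wbounds} this term is at most
\[
\frac12\sqrt{D_x}\,\Big(\frac1n\sum_y\nu\big[f\,(w_x(\si_y)-w_x(\si_x))^2\big]\Big)^{1/2}
\leq\sqrt{2D_xS_x}\leq\frac14S_x+2D_x\,.
\]
For the second term, observe that $\frac1n\sum_yw_x(\si_y)$ does not depend on $\si$. Hence $\sum_xK_xw_x$ differs by a constant from
\begin{equation}\label{F}
F=\frac1n\sum_{x,y}T_{xy}\,,\qquad
T_{xy}(\si)=\big(1-c_{xy}(\si)\big)\big(w_x(\si_x)-w_x(\si_y)\big)\,.
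\end{equation}
Only illegal swaps contribute to $F$. Summing \eqref{split} over $x$, we arrive at
\begin{equation}\label{tocov}
\frac34\sum_xS_x\leq2\sum_xD_x+\nu[f,F]\,.
\end{equation}

\subsection{The covariance estimate}
For a function $w$ on the cells, set $\|w\|^2=\frac1n\sum_{x,a}w_x(a)^2$.

\begin{Pro}\label{cov}
For every $\eta>0$ there is $\delta_\eta\in(0,1/32]$ with the following property. If $d\leq\delta_\eta n$, $|w|\leq1$ and $F$ is given by \eqref{F}, then for all $f>0$ with $\nu[f]=1$,
\[
\nu[f,F]\leq\eta\ent_\nu(f)+\frac18\|w\|^2\,.
\]
\end{Pro}

We first check that this implies Proposition \ref{key}. By \eqref{wbounds}, $\|w\|^2\leq2\sum_xS_x$. So \eqref{tocov} gives $\sum_xS_x\leq4\sum_xD_x+2\eta\ent_\nu(f)$. By Proposition \ref{onev},
\[
\sum_x\ent_\nu(f_x)\leq66\sum_xD_x+30\eta\ent_\nu(f)\,,
\]
and it remains to choose $\eta=1/240$.

\smallskip

From now on $e,e'$ denote unordered pairs of distinct vertices, and we write $\si^e$, $c_e$, $\nabla_e$ accordingly. The letter $C$ stands for a universal constant which may vary between occurrences. A function $U$ on $\Om$ is called \emph{$\kappa$--regular} if, for every $\si\in\Om$ and every $e$ legal at $\si$,
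\[
|\nabla_eU(\si)|\leq\kappa\,,\qquad\sum_{e'}|\nabla_{e'}\nabla_eU(\si)|\leq\kappa n\,.
\]
Here the sum runs over the pairs $e'$ which are disjoint from $e$ and legal at both $\si$ and $\si^e$. Proposition \ref{cov} follows from two lemmas.

\begin{Le}\label{reg}
Let $d\leq n/16$ and $|w|\leq1$. Then $F$ is $(Cd/n)$--regular. Moreover, if $|\nabla_eU|\leq1/4$ for all legal swaps, then
\begin{equation}\label{energy}
\sum_e\nu_U\big[c_e(\nabla_eF)^2\big]\leq Cd\,\|w\|^2\,.
\end{equation}
\end{Le}

\begin{Le}\label{tilt}
Let $8d<n$ and let $U$ be $\kappa$--regular. Then, for all $g$,
\begin{equation}\label{tiltgap}
\Big(\frac n2-4d-5\kappa n\Big)\var_{\nu_U}(g)\leq\sum_{\{\si,\tau\}}\frac{\nu_U(\si)\nu_U(\tau)}{\nu_U(\si)+\nu_U(\tau)}\big(g(\si)-g(\tau)\big)^2\,,
\end{equation}
where the sum is over unordered pairs of states which differ by a swap.
\end{Le}

\begin{proof}[Proof of Proposition \ref{cov}]
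Let $t=1/\eta$ and $\Lambda(s)=\log\nu[e^{s(F-\nu[F])}]$. By Lemma \ref{reg}, if $\delta_\eta$ is small enough, then $sF$ is $\frac1{40}$--regular for all $s\in[0,t]$. The constant on the left of \eqref{tiltgap} is then at least $n/4$. Therefore
\[
\Lambda''(s)=\var_{\nu_{sF}}(F)\leq\frac4n\sum_e\nu_{sF}\big[c_e(\nabla_eF)^2\big]\leq C\delta_\eta\|w\|^2\,.
\]
Since $\Lambda(0)=\Lambda'(0)=0$, the entropy inequality gives
\[
\nu[f,F]\leq\frac1t\ent_\nu(f)+\frac1t\Lambda(t)\leq\eta\ent_\nu(f)+Ct\delta_\eta\|w\|^2\,.
\]
We conclude by decreasing $\delta_\eta$ until $Ct\delta_\eta\leq1/8$.
\end{proof}

\subsection{Proof of Lemma \ref{reg}}
We record two consequences of \eqref{legal}, valid at any $\tau\in\Om$.

\smallskip\noindent
(a) Let $e$ be legal, and let $X_e$ be the set of cells which conflict with one of the four cells removed or created by $e$. Then $|X_e|\leq4d$. If $\{x,y\}$ is disjoint from $e$ and $e$ changes $T_{xy}$, then $e$ changes $c_{xy}$, and so $(x,\tau_y)$ or $(y,\tau_x)$ belongs to $X_e$.

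\smallskip\noindent
(b) Fix $x,y$. The number of legal swaps disjoint from $\{x,y\}$ which change $c_{xy}$ is at most $n$ if $c_{xy}(\tau)=0$, and at most $2d\leq n$ if $c_{xy}(\tau)=1$. In the first case the swap must remove any given blocking cell of $\tau$. In the second case it must create a cell in conflict with $(x,\tau_y)$ or $(y,\tau_x)$, and a created cell determines the swap.

\smallskip\noindent
{\bf First differences.} For $e$ legal at $\si$, let $J(\si,e)$ be the set of $(x,y)$ with $\nabla_eT_{xy}(\si)\neq0$. By \eqref{few}, at most $16d$ such pairs meet $e$. By (a), at most $8d$ are disjoint from $e$. Since $|T_{xy}|\leq2$, we get $|\nabla_eF|\leq Cd/n$. The Schwarz inequality also gives
\[
(\nabla_eF(\si))^2\leq\frac{Cd}{n^2}\sum_{(x,y)\in J(\si,e)}\big(T_{xy}(\si)^2+T_{xy}(\si^e)^2\big)\,.
\]
We have $J(\si^e,e)=J(\si,e)$ and $\nu_U(\si)\leq2\nu_U(\si^e)$. So, after averaging, the terms with $\si^e$ are bounded by twice those with $\si$. If $T_{xy}(\si)\neq0$, then by (b) the pair $(x,y)$ belongs to $J(\si,e)$ for at most $3n$ swaps $e$. The left hand side of \eqref{energy} is thus at most
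\[
\frac{Cd}n\sum_{x,y}\nu_U\big[w_x(\si_x)^2+w_x(\si_y)^2\big]\leq Cd\,\|w\|^2\,,
\]
where the last step uses Lemma \ref{marg}.

\smallskip\noindent
{\bf Second differences.} Fix $\si$ and $e$. It is enough to show that $\nabla_{e'}\nabla_eT_{xy}(\si)\neq0$ for at most $Cdn$ triples $(e',x,y)$, with $e'$ as in the definition of regularity. For such a triple, $e$ changes $T_{xy}$ at $\si$ or at $\si^{e'}$, and $e'$ changes $T_{xy}$ at $\si$ or at $\si^e$. The counts below are made up to exchanging $x$ and $y$.

\smallskip\noindent
\emph{Case 1: $\{x,y\}$ is disjoint from $e$.} The set $X_e$ is the same at $\si$ and at $\si^{e'}$. By (a), $(x,\tau_y)\in X_e$ for some $\tau\in\{\si,\si^{e'}\}$. Choose this cell, in at most $4d$ ways, and write it as $(x,\si_z)$. Then either $e'=\{y,z\}$, which leaves $n$ choices, or $y=z$. If $y=z$, then $e'$ meets $\{x,y\}$ or changes $c_{xy}$ at $\si$ or $\si^e$. By (b) this leaves at most $4n$ choices.

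\smallskip\noindent
\emph{Case 2: $\{x,y\}$ meets $e$ but not $e'$.} Then $e'$ changes $c_{xy}$ at some $\tau\in\{\si,\si^e\}$. At most $4n$ pairs $(x,y)$ meet $e$, and at most $8d$ of them have $c_{xy}(\tau)=0$. By (b) there are at most $4n\cdot2d+8d\cdot n$ triples for each $\tau$.

\smallskip\noindent
\emph{Case 3: $x\in e$ and $e'=\{y,z\}$.} For some $\tau\in\{\si,\si^e\}$, the rate $c_{xy}$ vanishes at $\tau$ or at $\tau^{e'}$. In the first event there are at most $2d$ choices of $y$. In the second, $(x,\tau_z)$ or $(y,\tau_x)$ is blocked by $\tau^{e'}$. Such a cell is blocked by $\tau$ or conflicts with $(z,\tau_y)$, because the other created cell $(y,\tau_z)$ shares a line with it. For $(x,\tau_z)$ this restricts $z$ to at most $d_0+\De_G$ values. For $(y,\tau_x)$ it restricts $y$ to at most $d_0+\De_H$ values. In each event the remaining vertex has at most $n$ values.

\smallskip
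Each case gives at most $Cdn$ triples, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{tilt} and of Theorem \ref{gap}}
Let $Q_eg=g-\nu_U[g\,|\,\si_z,\ z\notin e]$, an orthogonal projection in $L^2(\nu_U)$, and let $M=\sum_eQ_e$. The right hand side of \eqref{tiltgap} is $\nu_U[gMg]$. By Lemma \ref{conn}, the kernel of $M$ consists of the constants. So it suffices to prove
\begin{equation}\label{square}
M^2\geq\Big(\frac n2-4d-5\kappa n\Big)M\,.
\end{equation}

For a set $I$ of three vertices put $M_I=\sum_{e\subset I}Q_e$. For disjoint $e,e'$ put $M_{e,e'}=Q_e+Q_{e'}$. Two distinct pairs are either disjoint or contained in exactly one triple. Hence
\begin{equation}\label{expand}
M^2=M+\sum_I\big(M_I^2-M_I\big)+\sum_{\{e,e'\}:\,e\cap e'=\emptyset}\big(M_{e,e'}^2-M_{e,e'}\big)\,.
\end{equation}
Each local operator acts separately on the \emph{fibres}, that is, on the intersections of $\Om$ with the orbits of the group generated by its swaps. With swaps as edges, a full orbit is the complete bipartite graph $K_{3,3}$ for $M_I$, and $K_{2,2}$ for $M_{e,e'}$. A fibre containing an edge is therefore some $K_{i,j}$ with $i,j\geq1$. If $\lambda$ is the spectral gap of the local operator on this fibre, then its square is at least $\lambda$ times the operator there.

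For $U=0$ the local operator is half the graph Laplacian. Thus $\lambda=\frac12\min\{i,j\}$, except that $\lambda=1$ on $K_{1,1}$. For general $U$ we compare weights. Both $\sum_\si\nu_U(\si)(g(\si)-c)^2$, for a constant $c$, and the coefficients in \eqref{tiltgap} are increasing and homogeneous of degree one in the weights. Consequently, multiplying the weights by factors whose ratios are at most $e^\theta$ reduces $\lambda$ by a factor at most $e^{\theta}$. Since the fibres have diameter at most two, we may take $\theta=2\kappa$.

Fix now an edge $\{\si,\si^e\}$, with $e=\{x,y\}$. By \eqref{expand}, the form $\nu_U[gM^2g]$ is bounded below by the right hand side of \eqref{tiltgap} with the term of this edge multiplied by
\begin{equation}\label{coef}
1+\sum_{z\notin e}(\lambda_z-1)+\sum_{e':\,e'\cap e=\emptyset}(\lambda_{e'}-1)\,,
\end{equation}
and likewise for every other edge. Here $\lambda_z$ and $\lambda_{e'}$ are the gaps of $M_{e\cup\{z\}}$ and $M_{e,e'}$ on the fibres through the edge.

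\smallskip\noindent
{\bf Triples.} Let $N_z$ be the number of cells among
\[
(x,\si_z)\,,\quad(y,\si_z)\,,\quad(z,\si_x)\,,\quad(z,\si_y)
\]
which are blocked by $\si$ or by $\si^e$. The other four points of the orbit are obtained from $\si$ and $\si^e$ by swapping $z$ with $x$ or with $y$. Each of the four cells is created by exactly two of these swaps, one from $\si$ and one from $\si^e$. By \eqref{legal}, the fibre is $K_{3,3}$ if $N_z=0$, and it has $i,j\geq2$ if $N_z=1$. In every case
\[
\lambda_z\geq\frac32-\frac{N_z}2-3\kappa\,.
\]
Row $x$ contains at most $(\De_G+1)\De_H+\De_B\leq d$ cells blocked by $\si$ or $\si^e$. Indeed, at most $\De_G+1$ cells of $\si\cup\si^e$ lie in rows adjacent to $x$. The same bound $d$ holds for row $y$ and, symmetrically, for the columns $\si_x$ and $\si_y$. Hence $\sum_zN_z\leq4d$.

\smallskip\noindent
{\bf Disjoint pairs.} If $e'$ is legal at neither end of the edge, then $\lambda_{e'}=1$. If it is legal at exactly one end, then $\lambda_{e'}\geq\frac12-\kappa$. In that case $e'$ creates a cell of the set $X_e$ defined in (a), so there are at most $4d$ such pairs. If it is legal at both ends, changing the weight of one corner by the factor $\exp(\pm\nabla_{e'}\nabla_eU(\si))$ produces a product measure on the square, for which $\lambda=1$. Thus $\lambda_{e'}\geq1-|\nabla_{e'}\nabla_eU(\si)|$.

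\smallskip
Altogether, \eqref{coef} is at least
\[
1+(n-2)\Big(\frac12-3\kappa\Big)-2d-4d\Big(\frac12+\kappa\Big)-\kappa n\geq\frac n2-4d-5\kappa n\,.
\]
This proves \eqref{square} and the lemma. For $U=0$ and $\kappa=0$ the right hand side of \eqref{tiltgap} equals $\frac n4\cE(g,g)$. Together with Lemma \ref{conn}, this gives Theorem \ref{gap}. \qed

\subsection{Proof of Corollary \ref{cor}}
The proof of Lemma \ref{conn} constructs an initial state with at most $n$ swaps. To run the process up to time $t$ one makes a Poisson number of proposals, with mean $nt$.

If $8d<n$, the spectral gap is at least $2/n$. The total variation distance at time $t$ is then at most $\sqrt{n!}\,e^{-2t/n}$, which gives the sampler. For counting, use the sets $\Om_j$ of Lemma \ref{conn}. Each is the state space of a system with parameter at most $d$, and so can be sampled. The map $(\tau,r)\mapsto(\tau^{ur},r)$ is injective, so \eqref{R} gives $|\Om_j|/|\Om_{j-1}|\geq3/4$. Estimating these $n$ ratios by sampling, as in \cite{JVV}, gives the approximation scheme for $|\Om|=n!\prod_j|\Om_j|/|\Om_{j-1}|$.

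If $d\leq\epsilon n$, the relative entropy at time $t$ is at most $e^{-t/200}\log n!$, and Pinsker's inequality gives the upper bound in (ii). For the lower bound let $t=\frac14\log n$. A given vertex takes part in no proposal with another vertex up to time $t$ with probability $p=e^{-2t(n-1)/n}\geq n^{-1/2}$. For two given vertices the probability is $p^2e^{2t/n}$. By Chebyshev's inequality, with probability $1-o(1)$ at least $\sqrt n/2$ vertices retain their initial value. Under $\nu$, the expected number of vertices which agree with the initial state is at most $2$, by Lemma \ref{marg}. The claim follows from Markov's inequality. \qed

\smallskip

Finally, consider $k\times n$ Latin rectangles. The vertices are the $kn$ positions of the array, a cell is a position together with a symbol, and each row of the array carries a permutation of the $n$ symbols. Two cells conflict if they put the same symbol in the same column of the array, and swaps are made within rows of the array. Each cell has $k-1$ conflicts and each line has at most $k-1$ blocked cells. A swap does not alter which cells of its own row of the array are blocked.

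Thus Lemma \ref{conn} and the argument of subsection 3.4 apply with $d=k$. The only changes are that $r$ and $z$ range over a single row of the array, while $e'$ ranges over the swaps in all rows. For $8k<n$ the spectral gap is at least $2(1-8k/n)$, and Corollary \ref{cor}(i) holds with the same proof.

\end{document}
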